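\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Supported outcomes in reaction-function games:\\ a full characterization and sharp bounds on coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a reaction-function game, each player commits to a rule that derives her action from the actions of the others, and play ends in a fixed point.
Gudmundsson and Hougaard show that every outcome is supported in equilibrium if there are four or more players, or three players with three or more actions each.
We replace this condition by an exact one and extend it to coalitions.
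With $m_i$ actions for player $i$ and $M$ outcomes, every outcome can be supported against coalitions of up to $k$ players, whatever the payoffs, if and only if $k+1\le\frac{M}{M-1}\sum_i(1-1/m_i)$.
We then characterize the equilibrium outcomes of every finite game, allowing arbitrary payoffs in the event that there is no fixed point.
With $n\ge3$ players, some outcome always withstands coalitions of $n-2$ players, and this is best possible.
Finally, we characterize the outcomes of strong equilibria and show that, for fixed $n$ and $k$, deciding support is NP-complete if $n/2\le k\le n-2$ and takes polynomial time otherwise.
\end{abstract}

\section{Introduction}

A smart contract lets a player bind herself to a rule that says how she will act given how the others act.
\citet{GH} model such rules as \emph{reaction functions}, with the fixed points of the chosen functions as the possible outcomes.
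Their central theoretical question is which outcomes can be supported in equilibrium.
For two players, the answer is the outcomes that give both players their maxmin payoffs or more (their Theorem~3.2).
For four or more players, and for three players with at least three actions each, it is all outcomes (their Theorem~3.3).

These results leave three things open.
They do not cover three-player games in which someone faces a binary choice.
They concern deviations by single players only.
And the second relies on the convention that a profile without a fixed point is worse for everyone than any outcome.
We address each point:
\begin{enumerate}[noitemsep]
\item For all numbers of players and actions, we find the largest coalition size against which every outcome can be supported (Theorem~\ref{TH:threshold}).
For single deviators, the only exceptions to the ``all outcomes'' result are two-player games and games of size $2\times2\times m$ or $2\times3\times3$.
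\item We solve the exceptional three-player games, which completes the characterization of supported outcomes for all finite games (Theorem~\ref{TH:complete}).
We then extend it to arbitrary payoffs at profiles without fixed points (Theorem~\ref{TH:breakdown}).
\item For larger coalitions, we find the exact range in which equilibria always exist (Theorem~\ref{TH:existence}), characterize the outcomes of strong equilibria (Theorem~\ref{TH:strong}), and classify the complexity of deciding support for every number of players and every coalition size (Theorem~\ref{TH:complexity}).
\end{enumerate}

\emph{Related literature.}
Folk theorems for commitment devices that condition on other devices are due to \citet{Tennenholtz} and \citet{Kalai}.
Besides \citet{GH}, the closest work is \citet{BI}, who study reaction functions under the name \emph{conditional strategies}.
Their model differs mainly in how it evaluates profiles with several fixed points, none of which is best for everyone.
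They prove the two-player maxmin theorem and observe that all outcomes are supported with four or more players.
They also show that three-player games have Pareto-efficient equilibria, and they introduce strong equilibrium, for which they give a sufficient condition and a three-player example of non-existence.
Theorem~\ref{TH:existence} extends their two three-player constructions to any number of players.
Theorem~\ref{TH:strong} replaces their sufficient condition by a necessary and sufficient one.

Our methods come from hat-guessing puzzles, where a guessing strategy is formally a reaction function.
Viewing strategies as orientations or assignments is standard there \citep{Feige,Butler}.
\citet{Kokhas} apply Hall's theorem to unequal numbers of colors, and \citet{He} combine it with the Loomis--Whitney inequality.
\citet{Gadouleau} shows that $n$ players with $m$ colors can guarantee $n-\lceil n/m\rceil$ wrong guesses and no more.
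For equally large action sets, Theorem~\ref{TH:threshold} can be deduced from this.
For unequal sets, the prescribed fixed point can change the answer, as it does in $2\times3\times4$ games.

\emph{Outline.}
Section~\ref{SEC:defs} sets up the model.
Section~\ref{SEC:all} determines when all outcomes can be supported.
Section~\ref{SEC:single} treats single deviators and Section~\ref{SEC:coalitions} treats large coalitions.
Section~\ref{SEC:conclusion} concludes.
Arguments not given in the text are in the Appendix.

\section{Games and definitions}\label{SEC:defs}

\subsection{Reaction functions and support}

The \textbf{players} are $N=\{1,\dots,n\}$ with $n\ge2$.
Player $i$ has a finite set $A_i$ of $m_i\ge2$ \textbf{actions} and a \textbf{payoff function} $u_i\colon A\to\mathbb R$ on the set of \textbf{outcomes} $A=\times_iA_i$.
We write $M=|A|$.
Her \textbf{maxmin payoff} is $\underline v_i=\max_{a_i}\min_{a_{-i}}u_i(a_i,a_{-i})$.

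A \textbf{reaction function} is a map $R_i\colon A_{-i}\to A_i$.
A \textbf{profile} $R=(R_i)_i$ has the set of fixed points
\[
\mathcal E(R)=\{a\in A: R_i(a_{-i})=a_i\text{ for each }i\}.
\]
In \citet{GH}, player $i$ values $R$ at $U_i(R)=\max_{a\in\mathcal E(R)}u_i(a)$, and at $-\infty$ if $\mathcal E(R)$ is empty.
A \textbf{reaction-function equilibrium} is a profile that has a fixed point which every player likes best among its fixed points, and at which no player $i$ can raise $U_i$ by changing $R_i$.
That fixed point is \textbf{supported}.
We extend this to coalitions in the manner of \citet{Aumann}.

\begin{definition}
Let $1\le k\le n$. Profile $R$ \textbf{$k$-supports} outcome $a^*$ if
\begin{enumerate}[noitemsep,label=(\alph*)]
\item $a^*\in\mathcal E(R)$, and $u_i(a^*)\ge u_i(a)$ for each player $i$ and each $a\in\mathcal E(R)$;
\item no coalition $S$ with $1\le|S|\le k$ has reactions $R'_S$ and an outcome $a\in\mathcal E(R'_S,R_{-S})$ such that $u_i(a)>u_i(a^*)$ for each $i\in S$.
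\end{enumerate}
An outcome is \textbf{$k$-supported} if some profile $k$-supports it.
\end{definition}

Thus $1$-support is exactly support in reaction-function equilibrium, and $n$-support is support in \textbf{strong} equilibrium.

\subsection{Lines and unhappy players}

An \textbf{$i$-line} is a set of $m_i$ outcomes obtained by fixing $a_{-i}$ and letting $a_i$ vary.
Choosing a profile is the same as \emph{assigning} every line to one of its outcomes.
Player $i$ is \textbf{happy} at $a$ if her line through $a$ is assigned to $a$, that is, if $R_i(a_{-i})=a_i$.
Let $W(a)$ be the set of players who are unhappy at $a$.

Fix a target $a^*$.
Player $i$ \textbf{gains} at $a$ if $u_i(a)>u_i(a^*)$, and $B(a)$ is the set of players who gain at $a$.
Coalition $S$ can make $a$ a fixed point exactly when $W(a)\subseteq S$.
It has a profitable deviation to $a$ exactly when $W(a)\subseteq S\subseteq B(a)$.
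Requirement (b) therefore says that, at each outcome $a$,
\begin{equation}\label{EQ:star}
B(a)=\emptyset,\quad\text{or}\quad W(a)\not\subseteq B(a),\quad\text{or}\quad |W(a)|>k.
\end{equation}
Condition \eqref{EQ:star} implies that nobody gains at a fixed point.
It is also preserved when $W(a)$ grows.
So if a profile satisfies \eqref{EQ:star}, we may reassign all lines through $a^*$ to $a^*$ and obtain (a) as well.

\begin{observation}\label{OBS:star}
Outcome $a^*$ is $k$-supported if and only if some profile satisfies \eqref{EQ:star} at every outcome.
\end{observation}

For $k=1$, condition \eqref{EQ:star} says that whenever a player gains at $a$, some other player is unhappy at $a$.

\section{When can every outcome be supported?}\label{SEC:all}

If everyone gains at every $a\ne a^*$, then each of these $M-1$ outcomes needs $k+1$ unhappy players.
Whatever the profile, player $i$ is unhappy at exactly $M(1-1/m_i)$ outcomes.
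Hence $k+1$ cannot exceed
\[
\kappa\equiv\frac{M}{M-1}\sum_{i\in N}\Bigl(1-\frac1{m_i}\Bigr).
\]
Our first result is that this count is the only obstacle.

\begin{theorem}\label{TH:threshold}
Fix the action sets and let $1\le k\le n$. The following are equivalent:
\begin{enumerate}[noitemsep,label=(\alph*)]
\item For all payoff functions, every outcome is $k$-supported.
\item Every outcome is a fixed point of some profile that has at least $k+1$ unhappy players at each other outcome.
\item $k+1\le\kappa$.
\end{enumerate}
\end{theorem}

Since $\kappa>n/2$, all outcomes can be supported against coalitions of $\lfloor n/2\rfloor-1$ players.
If everyone has $m$ actions, the largest admissible size is $n-1-\lceil n/m\rceil$, which reaches $n-2$ when $m\ge n$.

For single deviators the condition is $\kappa\ge2$.
It always holds for $n\ge4$ and never for $n=2$.
Because $\kappa$ is non-decreasing in each $m_i$ (Lemma~\ref{LEM:lines} in the Appendix), Table~\ref{TAB:kappa} settles $n=3$.
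Up to the order of the players, the condition fails exactly for the sizes $2\times2\times m$ and $2\times3\times3$.

\begin{table}[!htb]
\renewcommand{\arraystretch}{1.3}
\centering
$\begin{array}{r|cccc}
\text{size}&2\times2\times m&2\times3\times3&2\times3\times4&3\times3\times3\\\hline
\kappa&2-2/(4m-1)&33/17&2&27/13
\end{array}$
\caption{The threshold in three-player games.}
\label{TAB:kappa}
\end{table}

\section{Support against single deviators}\label{SEC:single}

In this section $k=1$.
We first solve the games left over by Theorem~\ref{TH:threshold} and then remove the $-\infty$ convention.

\subsection{A characterization for all finite games}

Consider a $2\times2\times m$ game.
A \textbf{chain} is a sequence of outcomes $b^0,\dots,b^r$, with $1\le r\le4$, along which players $1$ and $2$ take turns switching their actions (either may start), player $3$'s action stays fixed, and
\begin{itemize}[noitemsep]
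\item of players $1$ and $2$, the one who does not make the first switch gains at $b^0$;
\item player $3$ gains at each of $b^1,\dots,b^{r-1}$;
\item of players $1$ and $2$, the one who does not make the last switch gains at $b^r$.
\end{itemize}
Chains depend only on the payoffs and on $a^*$.
If $r=4$, the two ends coincide.

\begin{theorem}\label{TH:complete}
Order the players so that $m_1\le\dots\le m_n$.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item In a two-player game, $a^*$ is supported if and only if $u_i(a^*)\ge\underline v_i$ for both players.
\item In a $2\times2\times m$ game, $a^*$ is supported if and only if player $3$ has a reaction function under which she is not happy at both ends of any chain.
\item In a $2\times3\times3$ game, $a^*$ is supported if and only if there are a player $i$ and an outcome $b$ such that $u_i(b)\le u_i(a^*)$ and $b_{-j}\ne a^*_{-j}$ for both $j\ne i$.
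\item In every other game, all outcomes are supported.
\end{enumerate}
\end{theorem}

Part (a) is the known two-player theorem \citep{BI,GH}, included to make the list complete.
Checking (b) means choosing only four actions of player $3$.
One consequence is that half of the two-player theorem holds almost universally.

\begin{observation}\label{OBS:maxmin}
In every game that is not of size $2\times2\times2$, an outcome that gives each player at least her maxmin payoff is supported.
\end{observation}

\begin{example}[Maxmin payoffs need not suffice]
In Table~\ref{TAB:example}, all maxmin payoffs are $0$.
Suppose $R_3$ meets the condition of Theorem~\ref{TH:complete}(b) for $a^*=000$.
The chain $(011,111,101,001,011)$ forces $R_3(0,1)=0$.
The chains $(010,110)$ and $(010,110,100)$ then force $R_3(1,1)=R_3(1,0)=1$.
Now player $3$ is happy at both ends of the chain $(101,111)$.
Hence $000$ is not supported.
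\hfill$\circ$
\end{example}

\begin{table}[!htb]
\renewcommand{\arraystretch}{1.2}
\centering
$\begin{array}{r|cc}
a_3=0&0&1\\\hline
0&0,0,0&1,1,1\\
1&1,1,1&0,1,1
\end{array}
\qquad
\begin{array}{r|cc}
a_3=1&0&1\\\hline
0&1,1,1&1,1,0\\
1&1,1,1&1,0,1
\end{array}$
\caption{Player $1$ picks the row, player $2$ the column, and player $3$ the matrix.}
\label{TAB:example}
\end{table}

\subsection{Arbitrary payoffs when there is no fixed point}

If the contracts cannot be reconciled, deposits might simply be returned, and some players may prefer that to $a^*$.
We therefore fix arbitrary \textbf{breakdown payoffs} $d_i$ and set $U_i(R)=d_i$ when $\mathcal E(R)=\emptyset$.
The definition of equilibrium is otherwise unchanged.
Let $T=\{i:d_i>u_i(a^*)\}$.

A player $i\in T$ must be unable to destroy all fixed points.
This requires the others to commit to some fallback actions $b^i_{-i}$ that they sustain whatever she does.
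The fallbacks must also be far enough apart for the commitments not to contradict each other.

\begin{theorem}\label{TH:breakdown}
In any finite game with breakdown payoffs $(d_i)_i$, outcome $a^*$ is supported if and only if it is supported according to Theorem~\ref{TH:complete} and there are outcomes $(b^i)_{i\in T}$ such that, for all $i,j\in T$:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item no player gains at $b^i$, and $\max_{a_i}u_i(a_i,b^i_{-i})\le u_i(a^*)$;
\item $b^i$ and $a^*$ are equal or differ in the actions of at least two players other than $i$;
\item $b^i$ and $b^j$ are equal or differ in the actions of at least two players other than $i$ and $j$.
\end{enumerate}
\end{theorem}

With two players and $T=N$, this says that $a^*$ is a Nash equilibrium.
With three players, all members of $T$ must share one fallback.
With four or more players, (i)--(iii) alone are necessary and sufficient.
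For instance, a Pareto improvement on a Nash equilibrium that changes at least three actions is then supported for all breakdown payoffs.

\section{Support against large coalitions}\label{SEC:coalitions}

We return to the original convention.
Once $k+1>\kappa$, payoffs matter, and we ask whether any outcome is $k$-supported and, if so, which.

\subsection{Existence}

Let $n\ge3$.
The following two constructions extend those of \citet{BI} for three players.

Let $a^*$ be Pareto efficient and best for player $1$.
Call an outcome even or odd according to the number of coordinates in which it differs from $a^*$.
Every line contains outcomes of both kinds.
Assign the $1$-lines to even outcomes and all other lines to odd outcomes.
At an odd outcome, player $1$ is unhappy and does not gain.
At an even outcome, the other $n-1$ players are unhappy.
So \eqref{EQ:star} holds for $k=n-2$.

In the other direction, label two actions of each player $0$ and $1$, and read indices modulo $n$.
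Let $L_j$ be the $j$-line on which player $j+1$ plays $1$ and everyone outside $\{j,j+1\}$ plays $0$.
If $L_j$ met $L_l$ for $l\ne j$, we would have both $l=j+1$ and $j=l+1$, which is impossible for $n\ge3$.
We can therefore give color $j$ to the outcomes on $L_j$, and any of the $n$ colors to the rest.
Let an outcome of color $j$ pay $(j-i)\bmod n$ to player $i$.
If $a^*$ has color $j-1$, then all players but $j$ gain throughout $L_j$.
Whatever $R_j$ is, they obtain a fixed point on $L_j$ through constant reactions.

\begin{theorem}\label{TH:existence}
Let $n\ge3$ and fix any action sets.
For all payoff functions, some Pareto-efficient outcome is $(n-2)$-supported.
For some payoff functions, no outcome is $(n-1)$-supported.
\end{theorem}

\subsection{Strong equilibrium}

The \textbf{veto graph} of $a^*$ is bipartite.
Its vertices are the lines and the outcomes $a$ with $B(a)\ne N$.
Outcome $a$ is joined to the $i$-line through it for each $i\notin B(a)$.
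An outcome $a$ is \textbf{free} if $B(a)=\emptyset$.
An $i$-line is \textbf{free} if it contains an outcome $a$ with $i\in B(a)\ne N$.

\begin{theorem}\label{TH:strong}
Outcome $a^*$ is $(n-1)$-supported if and only if every connected component of its veto graph contains a cycle or a free vertex.
It is supported in strong equilibrium if and only if, in addition, there is no outcome at which all players gain.
\end{theorem}

The simplest violation is a component with a single $j$-line, along which all other players gain throughout.
With two players this is the only kind, since an outcome vertex that is not free then has degree one.
So Theorem~\ref{TH:strong} contains the two-player maxmin theorem.

With more players, larger trees occur.
Say $n=3$, only player $3$ gains at $b$, and at the other outcomes on the $1$-line and the $2$-line through $b$ everyone but the line's owner gains.
If either line is assigned away from $b$, two players deviate.
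If both are assigned to $b$, player $3$ does.

If at every outcome at least two players fail to gain, then every vertex that is not free has degree at least two, and $a^*$ is supported in strong equilibrium.
This includes the condition of \citet{BI} that two players attain their highest payoffs at $a^*$.

\subsection{Intermediate coalition sizes}

Coalitions of at least half the players but at most $n-2$ behave differently.
Unless $\mathrm P=\mathrm{NP}$, they admit no characterization that can be checked efficiently.

\begin{theorem}\label{TH:complexity}
Fix $n\ge2$ and $1\le k\le n$.
Given a payoff table and an outcome, deciding whether the outcome is $k$-supported is NP-complete if $n/2\le k\le n-2$, even with payoffs in $\{0,1\}$.
For every other $k$, it can be done in polynomial time.
\end{theorem}

\section{Concluding remarks}\label{SEC:conclusion}

Theorems~\ref{TH:complete} and~\ref{TH:breakdown} determine the outcomes supported in reaction-function equilibrium in every finite game and for all breakdown payoffs.
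They also clarify which refinements reduce the multiplicity of equilibria.
Allowing coalitions of up to $\lfloor n/2\rfloor-1$ players removes no outcome.
An attractive breakdown payoff, by contrast, matters for any number of players: a player in $T$ must receive at least her pure minmax payoff.

Our results on coalitions keep the assumption that no coalition wants a breakdown.
We leave open how Theorem~\ref{TH:breakdown} extends to coalitions, and how the characterizations change under the safe reactions of \citet{GH}.

\section*{Appendix: Proofs}

We use two classical results.
\begin{itemize}[noitemsep]
\item \emph{Hall's theorem} \citep{Hall}, with capacities.
Give each outcome a non-negative integer capacity.
The lines in a family can be assigned to their outcomes within these capacities if, for every subfamily $\mathcal L$, the union of $\mathcal L$ has total capacity at least $|\mathcal L|$.
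\item \emph{The Loomis--Whitney inequality} \citep{LW}.
If $y_i$ is the number of $i$-lines that meet $Y\subseteq A$, then $\prod_iy_i\ge|Y|^{n-1}$.
\end{itemize}

\begin{lemma}\label{LEM:lines}
The number $\kappa$ is non-decreasing in each $m_i$.
Every non-empty $Y\subseteq A$ meets at least $n+(n-\kappa)(|Y|-1)$ lines, with equality for $Y=A$.
\end{lemma}

\begin{proof}
For real $x_1,\dots,x_n\ge1$ with product $P>1$, let
\[
\varphi(x)=\frac{\sum_iP/x_i-n}{P-1}.
\]
Then $\varphi(m_1,\dots,m_n)=n-\kappa$.
As there are $\sum_iM/m_i$ lines, this gives the equality for $Y=A$.
With $P'=\prod_{i\ge2}x_i$ and $s=\sum_{i\ge2}1/x_i$, we have
\[
\varphi(x)=s+\frac{P'+s-n}{x_1P'-1}.
\]
The $n$ numbers $P',1/x_2,\dots,1/x_n$ have product one, so $P'+s\ge n$ by the AM--GM inequality.
Thus $\varphi$ is non-increasing in $x_1$, and by symmetry in every coordinate.
This proves the first claim.

Let $y=|Y|$.
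The case $y=1$ is clear, so let $y\ge2$.
We have $1\le y/y_i\le m_i$, and the Loomis--Whitney inequality gives $\prod_i(y/y_i)\le y\le\prod_im_i$.
By continuity, there are $x_i\in[y/y_i,m_i]$ with product $y$.
Then
\[
\sum_iy_i\ge\sum_i\frac y{x_i}=n+\varphi(x)(y-1)\ge n+(n-\kappa)(y-1),
\]
which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:threshold}]
Observation~\ref{OBS:star} shows that (b) implies (a), and the count preceding the theorem shows that (a) implies (c).

Assume (c) and fix $a^*$.
Assign the $n$ lines through $a^*$ to $a^*$.
Give every other outcome capacity $h=n-k-1$, so that $h\ge n-\kappa>0$.
Let $\mathcal L$ be a family of lines avoiding $a^*$, let $X$ be its union, and let $Y=A\setminus X$.
Then $a^*\in Y$, and no line of $\mathcal L$ meets $Y$.
By Lemma~\ref{LEM:lines},
\[
|\mathcal L|\le(n-\kappa)(M-1)-(n-\kappa)(|Y|-1)=(n-\kappa)|X|\le h|X|.
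\]
Hall's theorem assigns the lines avoiding $a^*$ so that at most $h$ players are happy at each $a\ne a^*$.
This is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:complete}]
Part (a) is Theorem~3.2 of \citet{GH}.
Part (d) follows from Theorem~\ref{TH:threshold}, Lemma~\ref{LEM:lines}, and Table~\ref{TAB:kappa}.

\bigskip\noindent
\textsc{Part I} (size $2\times2\times m$):
Suppose a profile satisfies \eqref{EQ:star} and player $3$ is happy at both ends of a chain $b^0,\dots,b^r$.
Let $i_t$ be the player who switches from $b^{t-1}$ to $b^t$.
She is happy at exactly one of these two outcomes.
By \eqref{EQ:star}, player $i_1$ is unhappy at $b^0$, hence happy at $b^1$.
If $i_t$ is happy at $b^t$ and $t<r$, then, since player $3$ gains at $b^t$, player $i_{t+1}$ is unhappy at $b^t$ and thus happy at $b^{t+1}$.
So players $i_r$ and $3$ are both happy at $b^r$, where the remaining player gains.
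This contradicts \eqref{EQ:star}.

Conversely, let $R_3$ be as in (b) and fix an action of player $3$.
The four outcomes with this action form a square whose sides are lines of players $1$ and $2$.
We assign a side by directing it toward one of its ends.
Call the side of player $i$ at $a$ an \emph{exit} of $a$ if player $3$ is happy at $a$ and the other member of $\{1,2\}$ gains at $a$.
Condition \eqref{EQ:star} holds on the square if
\begin{enumerate}[noitemsep]
\item[$(\alpha)$] every exit of an outcome is directed away from it, and
\item[$(\beta)$] no outcome at which player $3$ gains has both its sides directed toward it.
\end{enumerate}
Consider the counterclockwise walks that leave their first outcome through an exit of that outcome, and in which player $3$ gains at every intermediate outcome.
Direct the sides traversed by such walks counterclockwise, and all other sides clockwise.

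Suppose $(\alpha)$ fails at $a$.
An exit that leaves $a$ counterclockwise is directed correctly by construction.
So one of the walks arrives at $a$ along an exit of $a$.
Dropping full turns leaves a walk of length between $1$ and $4$.
This is a chain with player $3$ happy at both ends, a contradiction.

Suppose $(\beta)$ fails at $a$.
One of the sides directed toward $a$ is counterclockwise, so one of the walks arrives at $a$.
As player $3$ gains at $a$, the walk extends along the other side.
That side is then directed away from $a$, again a contradiction.

\bigskip\noindent
\textsc{Part II} (size $2\times3\times3$):
There are $21$ lines, of which $18$ avoid $a^*$, and there are $17$ outcomes other than $a^*$.
So every profile assigns two lines avoiding $a^*$ to the same outcome $b$.
Let $i$ be the player who owns neither line.
If \eqref{EQ:star} holds, then $i$ does not gain at $b$, which is the condition in (c).

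Conversely, take $i$ and $b$ as in (c).
Assign the three lines through $a^*$ to $a^*$, and the two $j$-lines through $b$ with $j\ne i$ to $b$.
It suffices to assign the other $16$ lines to distinct outcomes outside $\{a^*,b\}$.
Then $W(b)=\{i\}\not\subseteq B(b)$, and two players are unhappy at each outcome outside $\{a^*,b\}$.

Let $\mathcal L$ be a non-empty family of these $16$ lines, with union $X$.
Let $Y=A\setminus X$ and $y=|Y|$, so that $a^*\in Y$ and $y\le16$.
We verify Hall's condition $|\mathcal L|\le|X\setminus\{b\}|$.
\begin{itemize}[noitemsep]
\item If $Y\subseteq\{a^*,b\}$, the right side is $16$.
\item If $Y=\{a^*,c\}$ with $c\notin\{a^*,b\}$, the right side is $15$.
At least five lines meet $Y$, and at least one of the two lines assigned to $b$ avoids $Y$.
So $|\mathcal L|\le21-6=15$.
\item If $3\le y\le16$, then at least $3y^{2/3}$ lines meet $Y$, by the Loomis--Whitney and AM--GM inequalities.
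We have $3y^{2/3}>y+3$ at $y=3$ (as $243>216$) and at $y=16$ (as $6912>6859$), and by concavity in between.
So $|\mathcal L|\le21-(y+4)=|X|-1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Observation~\ref{OBS:maxmin}]
Only cases (b) and (c) of Theorem~\ref{TH:complete} need an argument.
By assumption, each action of each player is part of an outcome at which she does not gain.
In case (c), take any player $i$ and such an outcome $b$ with $b_i\ne a_i^*$.

In case (b), we have $m\ge3$.
Take distinct actions $z,z'\ne a_3^*$ and pairs $s,s'\in A_1\times A_2$ such that player $3$ gains at neither $(s,z)$ nor $(s',z')$.
Choose pairs $c\notin\{a^*_{-3},s\}$ and $c'\notin\{a^*_{-3},s',c\}$.
Let $R_3(c)=z$ and $R_3(c')=z'$, and let $R_3$ equal $a_3^*$ elsewhere.
No chain starts or ends at $a^*$, and each action of player $3$ occurs in at most one other outcome at which she is happy.
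So a chain with player $3$ happy at both ends has $r=4$.
It then has $a^*$, $(s,z)$, or $(s',z')$ as an intermediate outcome, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:breakdown}]
A profile supports $a^*$ under $(d_i)_i$ exactly when it $1$-supports $a^*$ and every deviation by a single player in $T$ leaves a fixed point.

\bigskip\noindent
\textsc{Part I} (consistency):
Given any outcomes $(b^i)_{i\in T}$, let $L_i$ be the $i$-line through $b^i$.
Consider the following \emph{prescriptions}:
everyone is happy at $a^*$;
each $i\in T$ is happy at $b^i$;
and, for each $i\in T$, all other players are happy throughout $L_i$.
Two prescriptions clash if they make a player $l$ happy at two outcomes that differ in her action only.
We claim that there is no clash if and only if (ii) and (iii) hold.

The prescriptions for a single $i$ do not clash with each other.
For distinct $i,j\in T$, let $D$ be the set of players whose actions differ between $b^i$ and $b^j$.
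There is a clash for $l\notin\{i,j\}$ exactly when $D\setminus\{i,j\}=\{l\}$.
There is one for $l=i$ exactly when $D\setminus\{j\}=\{i\}$, and symmetrically for $l=j$.
So there is none exactly when $D=\emptyset$ or $|D\setminus\{i,j\}|\ge2$, which is (iii).
Now let $D$ compare $b^i$ with $a^*$.
There is a clash for $l\ne i$ exactly when $D\setminus\{i\}=\{l\}$, and for $l=i$ exactly when $D=\{i\}$.
This gives (ii).

\bigskip\noindent
\textsc{Part II} (necessity):
Let $R$ support $a^*$ under $(d_i)_i$, and let $i\in T$.
If every $i$-line contained an outcome at which another player is unhappy, then $i$ could assign her lines to such outcomes and leave no fixed point.
So all other players are happy throughout some $i$-line $L_i$.
Let $b^i$ be the outcome to which $R_i$ assigns $L_i$.
It is a fixed point, so no player gains there.
Player $i$ can turn any outcome on $L_i$ into a fixed point, so she gains nowhere on $L_i$.
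This is (i).
Since $R$ obeys all prescriptions, (ii) and (iii) follow from Part~I.

\bigskip\noindent
\textsc{Part III} (sufficiency):
Start from a profile that $1$-supports $a^*$ and reassign lines as prescribed, which is possible by Part~I.
Outside $\{a^*\}\cup\bigcup_{i\in T}L_i$, the sets $W(a)$ can only grow, so \eqref{EQ:star} still holds.
Nobody gains at $a^*$ or at any $b^i$.
At the other outcomes of $L_i$, player $i$ is unhappy and does not gain.
Hence the new profile $1$-supports $a^*$.
Moreover, every deviation by $i\in T$ leaves a fixed point on $L_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:strong}]
For $k=n-1$, condition \eqref{EQ:star} makes two demands.
No line may be assigned to an outcome with $B(a)=N$, and at each outcome with $\emptyset\ne B(a)\ne N$, some player outside $B(a)$ must be unhappy.
For $k=n$, the only change is that \eqref{EQ:star} always fails when $B(a)=N$.
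It therefore suffices to treat $k=n-1$.

\bigskip\noindent
\textsc{Part I:}
Let a profile satisfy \eqref{EQ:star}, and consider a component without free vertices.
Each $i$-line in it is assigned to an outcome $a$ with $B(a)\ne N$, and $i\notin B(a)$ because the line is not free.
Let the line own its edge to $a$.
Each outcome in the component has an unhappy player who does not gain.
Let the outcome own its edge to that player's line.
No edge has two owners, as no player is both happy and unhappy at one outcome.
So the component has at least as many edges as vertices and contains a cycle.

\bigskip\noindent
\textsc{Part II:}
Assume the condition on components.
We first give each vertex that is not free an incident edge of its own.
In a component with a free vertex, root a spanning tree there and give every other vertex the edge to its parent.
In any other component, delete an edge of a cycle, do the same with an end of that edge as the root, and give the deleted edge to the root.

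Assign each free $i$-line to an outcome $a$ with $i\in B(a)\ne N$.
Assign each other line to the outcome at the far end of its own edge.
No line goes to an outcome with $B(a)=N$.
If $\emptyset\ne B(a)\ne N$, the edge owned by $a$ leads to an $i$-line with $i\notin B(a)$.
Neither rule assigns that line to $a$, so $i$ is unhappy at $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:complexity}]
\textsc{Part I} (algorithms):
The problem is in NP by Observation~\ref{OBS:star}, and Theorem~\ref{TH:strong} solves it in polynomial time for $k\ge n-1$.
Let $k<n/2$.
If two players have at least four actions, then $\kappa>(n-2)/2+3/2\ge k+1$, and the answer is yes.
Otherwise, we may assume that all players but $n$ have at most three actions.
Player $n$ then has at most $m_n^{3^{n-1}}$ reaction functions, and we try them all.
Given $R_n$, assigning the remaining lines splits into $m_n$ independent problems of bounded size, one for each action of player $n$.

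\bigskip\noindent
\textsc{Part II} (reduction to $n=2k$):
Any sets $B(a)\subseteq N$ with $B(a^*)=\emptyset$ arise from payoffs in $\{0,1\}$, so we describe instances by these sets.
Given an instance for $(n,k)$, add a player with actions $\{0,1\}$ and take the target $(a^*,0)$.
Let $B'(a,1)=B(a)\cup\{n+1\}$ if $B(a)\ne\emptyset$, and let $B'$ be empty at all other outcomes.

A profile satisfying \eqref{EQ:star} for $k$ extends to one for $k+1$: the old players ignore the new one, who always plays $0$.
Conversely, take a profile satisfying \eqref{EQ:star} for $k+1$ and restrict the old players' reactions to $a_{n+1}=1$.
A violation of \eqref{EQ:star} at $a$ would be a violation at $(a,1)$.
So the problem for $(n,k)$ reduces to that for $(n+1,k+1)$.

If $n/2\le k\le n-2$, then $2k-n$ such steps lead from $(2(n-k),n-k)$ to $(n,k)$.
We may thus assume $n=2h+2$ and $k=h+1$ with $h\ge1$.
The last alternative in \eqref{EQ:star} then says that at most $h$ lines are assigned to the outcome.

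\bigskip\noindent
\textsc{Part III} (a selection problem):
Call the elements of the cube $Q=\{0,1\}^{2h}$ \emph{corners}.
Let $p=\lceil4^h/h\rceil$ and $q=4^h-(h-1)p$.
Then $p-h<q\le p$.
In particular, $p=q=4$ for $h=1$, and $5\le q\le p$ for $h\ge2$.

An \emph{array} is a rectangular table in which some cells carry a \emph{list}, consisting of one corner or of two adjacent corners.
Each row must have exactly $p$ lists, which together contain exactly $q$ distinct corners.
A \emph{solution} selects one corner from each list so that every row selects all its $q$ corners and every column selects all $4^h$ corners.
We show that deciding whether an array has a solution is NP-hard.

Take a formula in conjunctive normal form and write each clause twice, so that every variable occurs at least twice.
As in \citet{Tovey}, replace each occurrence by a new variable and link the copies of each old variable by a cycle of implications.
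Each new variable $x$ then occurs negatively in one implication, positively in another, and once in an original clause.

Fix a $4$-cycle $c_1,c_2,c_3,c_4$ in $Q$.
Create a column with \emph{key} $c_2$ for each implication, a column with key $c_4$ for each original clause, and $p$ spare columns without keys.
Create a row for each new variable $x$, with the lists
\begin{itemize}[noitemsep]
\item $\{c_1,c_2\}$ in the column of the implication containing $\neg x$;
\item $\{c_2,c_3\}$ in the column of the implication containing $x$;
\item $\{c_3,c_4\}$ or $\{c_4,c_1\}$ in the column of the original clause, according as it contains $\neg x$ or $x$, and the other of these two lists in a spare column;
\item $p-4$ single corners in further spare columns, using exactly $q-4$ distinct corners, all outside $\{c_1,c_2,c_3,c_4\}$.
\end{itemize}
Finally, for each column and each corner other than its key, add a row that lists this corner alone in this column.
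Complete the row with $p-1$ single corners in other spare columns, so that it uses exactly $q$ distinct corners.

From its first four lists, the row of $x$ must select either $(c_1,c_2,c_3,c_4)$, which we read as true, or $(c_2,c_3,c_4,c_1)$, which we read as false.
The column of a clause selects its key exactly when one of its literals is true.
All other requirements hold automatically.
So the array has a solution if and only if the formula is satisfiable.

\bigskip\noindent
\textsc{Part IV} (from arrays to games):
Given an array, add one extra row and one extra column, without lists.
There are $2h$ \emph{small} players with actions $\{0,1\}$, one player who picks a row, and one who picks a column.
An outcome is thus a corner in a cell.
Each cell contains $h4^h$ lines of small players, namely the edges of its copy of $Q$.
The other lines are \emph{row lines}, which fix a corner and a row, and \emph{column lines}, which fix a corner and a column.

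The \emph{guard} of a list is the small player in whose action its two corners differ, or any fixed small player if it has one corner.
Nobody gains anywhere in the cell shared by the extra row and column, and we take $a^*$ in that cell.
At a listed corner of a cell, everyone but the guard gains.
At all other outcomes, everyone gains.
Given a profile, call an outcome \emph{active} if it is a listed corner of its cell and the guard is unhappy there.
Condition \eqref{EQ:star} says that every inactive outcome outside the cell of $a^*$ receives at most $h$ lines.

Suppose a profile satisfies \eqref{EQ:star}, and consider a cell other than that of $a^*$.
It has at most one active outcome, since a list of two corners is a line of its guard.
If it has none, the small players' lines exhaust its capacity $h4^h$, and it receives no row or column line.
If it has one, that outcome receives at most $2h-1$ lines of small players.
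The number of row and column lines at the cell's inactive outcomes is then at most
\[
h(4^h-1)-\bigl(h4^h-(2h-1)\bigr)=h-1.
\]
A row of the array has $4^h=q+(h-1)p$ row lines.
At most $q$ of them go to active outcomes and at most $(h-1)p$ go to inactive ones, so both bounds are attained.
Hence each of the row's $q$ corners is active in some cell of the row, and no column line goes to an inactive outcome of the row.
Consequently, all column lines of the array's columns go to active outcomes.
Selecting the active corner from each list, and any corner if none is active, gives a solution.

Conversely, take a solution.
Assign the row lines of the extra row and the column lines of the extra column within the cell of $a^*$.
Assign every other column line to a cell in which its corner is selected.
In each row of the array, do the same for the $q$ row lines whose corners are listed.
Divide the remaining $(h-1)p$ row lines equally among the row's $p$ cells with lists.

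It remains to assign the small players' lines.
In a cell without a list, direct the edges along an Euler tour, which gives $h$ lines to each corner.
In a cell with selected corner $c$, assign the guard's edge at $c$ to its other end, and all other edges at $c$ to $c$.
Then $c$ is active.
So far, the other corners of the cell have received $h$ lines in total: the guard's edge and $h-1$ row lines.
Any non-empty $X\subseteq Q\setminus\{c\}$ thus has remaining capacity at least $h|X|-h$.
The cube $Q$ is $2h$-regular and $2h$-edge-connected, so $X$ spans at most $h|X|-h$ edges.
By Hall's theorem, the remaining edges can be assigned so that each corner other than $c$ receives at most $h$ lines.
The resulting profile satisfies \eqref{EQ:star}.

Thus $a^*$ is $k$-supported if and only if the array has a solution.
As $h$ is fixed, all constructions take polynomial time.
\end{proof}

\end{document}
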